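\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,geometry}
\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb{R}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\ba}{\mathbf{a}}
\newcommand{\dv}{\operatorname{div}}

\begin{document}
\title[The $n$-Laplacian Liouville equation without finite mass]{The $n$-Laplacian Liouville equation without finite mass: classification and a sharp growth theorem}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
For $n\ge2$ we study $-\Delta_nu=e^u$ in $\R^n$, and in a half space with a positive nonlinear Neumann condition, without assuming finite mass. We prove that a solution is a standard bubble if $u\ge-o(|x|^{1/n})$, or if its mass in $B_R$ is $o(R^{1-1/n})$. For $n\ge3$, earlier results required finite mass or a logarithmic lower bound. In $\R^n$ the statement is false for every exponent larger than $1/(n-1)$. The classification follows from a finite mass theorem for equations with weights, in which the exponent $1/n$ is sharp in every dimension. The main new tool is an inequality which says that the parts of a nonlinear potential's mass on the two sides of a hyperplane attract each other.
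\end{abstract}
\maketitle
{\small {\bf Keywords:} $n$-Laplacian, Liouville equation, nonlinear Neumann condition, infinite mass, classification, stress tensor.}

\section{Introduction}

\subsection{Background and setting of the problem}
Let $n\ge2$. We consider the problem
\begin{equation}\label{half}
-\Delta_nu=e^u\ \text{ in }\R^n_+,\qquad |\nabla u|^{n-2}\frac{\partial u}{\partial\nu}=e^{\frac{n-1}{n}u}\ \text{ on }\partial\R^n_+,
\end{equation}
where $\nu$ is the outer normal, together with its counterpart
\begin{equation}\label{whole}
-\Delta_nu=e^u\ \text{ in }\R^n .
\end{equation}
We write $\Omega$ for $\R^n_+$ or $\R^n$, and solutions are weak solutions in $W^{1,n}_{\rm loc}(\overline\Omega)$. The mass of $u$ in $B_R$ is
\[
M(R)=\int_{\Omega\cap B_R}e^u\,dx+\int_{\partial\Omega\cap B_R}e^{\frac{n-1}{n}u}\,dS .
\]

Solutions of finite mass are known. They are the bubbles
\begin{equation}\label{bubble}
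u(x)=\ln\frac{c_n\lambda^n}{\big(1+(\lambda|x-x^0|)^{\frac n{n-1}}\big)^n},\qquad c_n=n\Big(\frac{n^2}{n-1}\Big)^{n-1},\quad\lambda>0 .
\end{equation}
For \eqref{whole} this is due to Chen and Li \cite{CL} when $n=2$ and to Esposito \cite{E1} for all $n$. For \eqref{half} it is due to Li and Zhu \cite{LZ} when $n=2$ and to Dai, Gui, Hu and Peng \cite{DGHP} for all $n$. In the half space, substitution in the boundary condition gives $\lambda x^0_n=-nc_n^{-1/n}$.

How far can the finite mass assumption be relaxed? For the critical $p$-Laplace equation in $\R^n$ with $p<n$, the corresponding assumption can simply be dropped, as Zhang \cite{Z} recently proved. For $p=n$ it cannot. A radial solution of $-\Delta_nu=e^u$ in $\R^{n-1}$ satisfies $\rho^{n-2}|u'|^{n-1}=\int_0^\rho e^us^{n-2}ds$, and the right side increases to a finite limit. Regarded as a function on $\R^n$, it is a cylindrical solution of \eqref{whole} with
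\begin{equation}\label{cyl}
\sup_{B_R}u^-\asymp R^{\frac1{n-1}},\qquad M(R)\asymp R .
\end{equation}

In the plane, solutions of infinite mass can be studied by complex analysis. Eremenko, Gui, Li and Xu \cite{EGLX} classified in this way all solutions that are bounded above. For $n\ge3$ the available tool is the vector field, or $P$-function, method. It replaces finite mass by a logarithmic lower bound on $u$, and it works on manifolds of nonnegative Ricci curvature, where such bounds are optimal. See Catino, Monticelli and Roncoroni \cite{CMR}, Cai \cite{Cai}, and, for $n=2$, Ciraolo, Farina and Polvara \cite{CFP}. We know of no earlier result for $n\ge3$ that allows $u^-$ to grow like a power of $|x|$.

\subsection{Main results}
We use the following two growth conditions:
\begin{itemize}
\item[(A)] $\displaystyle\liminf_{R\to\infty}R^{-1/n}\sup_{\Omega\cap B_R}u^-=0$;
\item[(B)] $M(R)=o(R^{1-1/n})$ as $R\to\infty$.
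\end{itemize}

\begin{thm}\label{T1}
Let $n\ge2$. A solution of \eqref{half} or \eqref{whole} that satisfies {\rm(A)} or {\rm(B)} is a bubble \eqref{bubble}.
\end{thm}

The new point is that the mass is finite. We prove this for the more general problem
\begin{equation}\label{weighted}
-\Delta_nu=K(x)e^u\ \text{ in }\Omega,\qquad|\nabla u|^{n-2}\frac{\partial u}{\partial\nu}=h(x)e^{\frac{n-1}nu}\ \text{ on }\partial\Omega .
\end{equation}
The weights $K,h\ge0$ are locally integrable. For some $R_0>0$ and $\Lambda\ge0$ they are locally bounded on $\{|x|\ge R_0\}$ and satisfy
\begin{equation}\label{W}
K(tx)\le t^\Lambda K(x),\qquad h(tx)\le t^\Lambda h(x)\qquad(t\ge1,\ |x|\ge R_0).
\end{equation}
No angular regularity is required. The integrals defining $M(R)$ now include the weights.

\begin{thm}\label{T2}
Let $u\in W^{1,n}_{\rm loc}(\overline\Omega)\cap C(\overline\Omega)$ be a weak solution of \eqref{weighted} that is $C^1$ on $\overline\Omega\setminus\overline{B_{R_0}}$. Assume either {\rm(A)}, or {\rm(B)} together with $K(x)\ge|x|^{-A}$ for some $A$ and all large $|x|$. Then $u$ has finite mass.
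\end{thm}

Condition (A) is optimal in Theorem \ref{T2}, in every dimension.

\begin{thm}\label{T3}
For every $n\ge2$ and $\varepsilon>0$ there are a bounded weight $K\ge0$ satisfying \eqref{W} with $\Lambda=1$, and a solution $u\in C^1(\overline\Omega)$ of \eqref{weighted} with $h=0$, such that
\[
u\ge-\varepsilon|x|^{1/n}\qquad\text{and}\qquad M(R)\asymp R^{1-1/n}\quad\text{as }R\to\infty .
\]
\end{thm}

Theorem \ref{T2} applies to power weights. Combining it with the finite mass results of Esposito \cite{E2} and of Ciraolo, Esposito and Li \cite{CEL} gives the following.

\begin{cor}\label{C4}
Let $\alpha>-1$, and let $u\in W^{1,n}_{\rm loc}(\R^n)$ solve $-\Delta_nu=|x|^{n\alpha}e^u$ and satisfy {\rm(A)} or {\rm(B)}. Then its total mass is $c_n|B_1|(1+\alpha)^{n-1}$. If $-1<\alpha<0$, then $u$ is radial.
\end{cor}

Behind these results is a theorem on superharmonic functions, which resembles Wiman's theorem on functions of order less than $1/2$. Put
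\[
T(p)=|p|^{n-2}p\otimes p-\tfrac1n|p|^nI,\qquad\cP_u(r)=r\int_{\partial B_r}T(\nabla u)\nu\cdot\nu\,dS .
\]
Thus $\cP_u$ is the gradient part of the boundary term in the Pohozaev identity.

\begin{thm}\label{T5}
Let $u$ be a continuous $n$-superharmonic function on $\R^n$ satisfying {\rm(A)}, and let $\mu=-\Delta_nu$. Suppose that for some constant $C_*$,
\begin{equation}\label{poh}
\cP_u(r)\le C_*\big(1+\mu(B_r)\big)\qquad\text{for almost every large }r .
\end{equation}
Then $\mu(\R^n)<\infty$.
\end{thm}

\begin{rem}
We do not determine the optimal exponent in Theorem \ref{T1}, where the coefficients are constant. For \eqref{whole}, by \eqref{cyl}, it lies between $1/n$ and $1/(n-1)$ in (A), and between $1-1/n$ and $1$ in (B). Theorem \ref{T3} shows that any improvement must use more than \eqref{poh}. Our method needs superharmonicity, so it does not cover negative Neumann data.
\end{rem}

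\subsection{Crucial ingredients and sketch of the proof}
Think of $\mu$ as matter and of $\mu\nabla u$ as the gravitational force on it. The flux of $T(\nabla u)$ through a hyperplane is the force between the two sides. We show that this force is attractive, by comparing $u$ and its mirror image with a single $n$-harmonic function in a half ball (Proposition \ref{attr}). In $B_R$ the error is $R^{-1}$ times the $n$-th power of the oscillation of $\min_{B_r}u$ for $r\asymp R$. This is where the exponent $1/n$ comes from.

The average of the force over hyperplanes is a positive average of $\cP_u$ (Lemma \ref{avg}). The force has homogeneity $n$ in $u$, while the mass has homogeneity $n-1$. So if the mass is infinite, \eqref{poh} makes the force vanish in a blow-down limit $U$.

It remains to analyse this case of equality. The strong comparison principle, which would be the natural tool, is not known for $n\ge3$. We replace it by adding a small test mass to the comparison function. This shows that $U$ is the potential of one point mass. For such a potential $\cP_U>0$, which contradicts \eqref{poh}.

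Several ideas come from earlier work. The blow-down scales are P\'olya peaks, as in the classical theory of subharmonic functions \cite{H}. Forces and virial identities for nonlinear potentials were studied by Milgrom \cite{Mi}, who conjectured a ``push--pull'' rule for the sign of the force; Remark \ref{milgrom} gives its two-body case for $\Delta_n$. The exponent $1/n$ for the complement of a ray goes back to the work of Krol' and Maz'ya \cite{KrM} on thin cones.

\subsection{Structure of the paper}
Section 2 contains preliminaries and Section 3 the attraction inequality. Section 4 studies the behavior at infinity and proves Theorem \ref{T5}. Theorems \ref{T1} and \ref{T2} and Corollary \ref{C4} are proved in Section 5, and Theorem \ref{T3} in Appendix A.

\subsection{Some notation}
Harmonic and superharmonic always refer to $\Delta_n$. Superharmonic functions are lower semicontinuous and not identically $+\infty$. We write $\ba(p)=|p|^{n-2}p$, $\mu_u=-\Delta_nu$, and
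\[
m_u(r)=\min_{\overline{B_r}}u,\qquad\omega_u(r)=m_u(r)-m_u(4r).
\]
Balls without a specified center are centered at $0$.

\section{Preliminaries}

We use the following known facts.

\smallskip\noindent(P1) The basic theory in \cite{HKM}: the comparison and strong minimum principles, the Harnack and weak Harnack inequalities, the local maximum estimate for subsolutions, and the pasting lemma. A superharmonic function equals its essential lower limit at every point, and it lies in $W^{1,n}_{\rm loc}$ if it is locally bounded. If $v>0$ is superharmonic in $B_{r'}$ and $r<r'$, then
\begin{equation}\label{log}
\int_{B_r}|\nabla\ln v|^n\le C(n,r'/r).
\end{equation}

\noindent(P2) Solutions of $-\Delta_nu=f\in L^\infty$ satisfy interior $C^{1,\alpha}$ estimates. They are $C^1$ up to a flat boundary portion with $C^{1,\alpha}$ Dirichlet data \cite{D,L}. A harmonic function is real analytic where its gradient is nonzero. If $w\ge0$ is harmonic in $B_r(y)$, then $|\nabla w(y)|\le Cw(y)/r$. Hence an entire harmonic function with $w\ge-C(1+|x|)^\gamma$, $\gamma<1$, is constant.

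\smallskip\noindent(P3) Let $u_j$ be superharmonic and locally uniformly bounded below, with $\inf_Bu_j$ bounded above for some ball $B$. Then a subsequence converges almost everywhere to a superharmonic function $u$. Along any such sequence $\mu_{u_j}\rightharpoonup\mu_u$. If $\mu_u=0$, then $u$ is harmonic \cite{KM,TW}.

\smallskip\noindent(P4) Let $u$ be superharmonic near $x_0$ and harmonic off $x_0$. Then either $u$ is harmonic near $x_0$, or $\nabla u=-b\frac{x-x_0}{|x-x_0|^2}+o(|x-x_0|^{-1})$ as $x\to x_0$, for some $b>0$ \cite{S2,KV}.

\smallskip
The tensor $T$ is trace free. If $u\in C^1$ and $-\Delta_nu=f\in L^\infty_{\rm loc}$, then inner variation of the convex energy gives
\begin{equation}\label{stress}
\dv T(\nabla u)=-f\nabla u
\end{equation}
in distributions. We also use $(\ba(p)-\ba(q))\cdot(p-q)\ge c|p-q|^n$.

\begin{lem}\label{min}
Let $u$ be superharmonic in a ball centered at $0$, or in $\R^n$.
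\begin{itemize}
\item[(i)] $m_u$ is a nonincreasing concave function of $\ln r$. So $m_u$ is continuous and $\omega_u$ is nondecreasing. An entire superharmonic function that is bounded below is constant.
\item[(ii)] Let $u_j\to u$ almost everywhere, with $u_j$ superharmonic and locally uniformly bounded below. Then $\liminf_j\min_Eu_j\ge\min_Eu$ for every compact $E$. Moreover $m_{u_j}\to m_u$ locally uniformly.
\end{itemize}
\end{lem}
\begin{proof}
(i) The minimum $m_u(r)$ is attained on $\partial B_r$. Comparison with $\alpha+\beta\ln|x|$ on annuli gives concavity. If $u$ is entire and bounded below, then $m_u$ is constant, and so $u$ attains its minimum.

(ii) Let $c<\min_Eu$. Near $E$, the bounded subsolutions $(c-u_j)^+$ tend to $0$ almost everywhere. By the local maximum estimate they tend to $0$ uniformly on $E$. This proves the first claim. If $r'<r$ and $c>m_u(r')$, then $\{u<c\}\cap B_r$ has positive measure, so $\limsup m_{u_j}(r)\le c$. By continuity of $m_u$ we get $m_{u_j}\to m_u$ pointwise. Monotonicity makes the convergence locally uniform.
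\end{proof}

A solution may have very high, concentrated peaks. The next lemma provides spheres that avoid them.

\begin{lem}[Good spheres]\label{good}
Let $u$ be continuous, superharmonic and nonconstant in $B_{5R}$, and put $\omega=\omega_u(R)>0$. There are $C=C(n)$ and a set $G\subset(R,2R)$ with $|G|\ge R/2$ such that:
\begin{itemize}
\item[(i)] $u\le m_u(4R)+C\omega$ on $\partial B_s$ and $s\int_{\partial B_s}|\nabla u|^n\le C\omega^n$, for all $s\in G$;
\item[(ii)] $\int_G\int_{\partial B_s}|\nabla w|^n\,dS\,ds\le C\omega^n$ for every $w$ that is superharmonic in $B_{5R/2}$ and satisfies $m_u(4R)\le w\le u$ there;
\item[(iii)] $\mu_u(B_{2R})\le C\omega^{n-1}$.
\end{itemize}
\end{lem}
\begin{proof}
Put $v=u-m_u(4R)+\omega$. By \eqref{log}, $\int_{B_{3R}}|\nabla\ln v|^n\le C$. So $s\int_{\partial B_s}|\nabla\ln v|^n\le C$ for all $s$ in a set $G$ as stated. Since $\partial B_s$ has dimension $n-1<n$, Morrey's inequality bounds the oscillation of $\ln v$ on $\partial B_s$ by $C$. Also $\min_{\partial B_s}v\le2\omega$. Hence $v\le C\omega$ on $\partial B_s$, and (i) follows.

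For (ii), put $\hat v=w-m_u(4R)+\omega$. Then $0<\hat v\le v$, so $|\nabla w|\le C\omega|\nabla\ln\hat v|$ on these spheres. Apply \eqref{log} to $\hat v$.

The same argument gives (i) for a set of radii of positive measure in $(2R,3R)$. For almost every such $s$, H\"older's inequality gives
\[
\mu_u(B_{2R})\le-\int_{\partial B_s}\ba(\nabla u)\cdot\nu\le C\omega^{n-1}.\qedhere
\]
\end{proof}

The following function will serve as a barrier and will also give the example in Theorem \ref{T3}.

\begin{lem}\label{slit}
Let $\xi$ be a unit vector, and let $\theta\in[0,\pi]$ be the angle between $x$ and $\xi$. There is a continuous function $\Gamma_\xi$, homogeneous of degree $1/n$ and depending only on $|x|$ and $\theta$, that is harmonic off the ray $\{t\xi:t\ge0\}$ and satisfies
\[
\Gamma_\xi\le|x|^{1/n},\qquad\Gamma_\xi\asymp|x|^{1/n}\theta^{1/(n-1)},\qquad|\nabla\Gamma_\xi|\asymp\frac{\Gamma_\xi}{|x|\theta}.
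\]
\end{lem}
\begin{proof}
Let $\tau(\theta)$ be the positive root of $(n-1)\tau^2-n\tau\cot\theta-1=0$, and put
\[
\Gamma_\xi=|x|^{1/n}\exp\Big(-\frac1n\int_\theta^\pi\tau\Big).
\]
Near $\theta=\pi$, $\tau$ is a smooth odd function of $\pi-\theta$, so $\Gamma_\xi$ is smooth off the ray. Near $\theta=0$ we have $\tau=\frac n{(n-1)\theta}+O(\theta)$. In the polar frame,
\[
\nabla\Gamma_\xi=\frac{\Gamma_\xi}{n|x|}(e_r+\tau e_\theta),\qquad\xi=\cos\theta\,e_r-\sin\theta\,e_\theta .
\]
This gives the estimates. The equation for $\tau$ can be written as
\[
(\cos\theta-\tau\sin\theta)\tau+\tfrac1n(1+\tau^2)\sin\theta=0 .
\]
It says that $T(\nabla\Gamma_\xi)\xi\cdot e_\theta=0$, and it shows that $\partial_\xi\Gamma_\xi<0$ for $0<\theta<\pi$. So the field $T(\nabla\Gamma_\xi)\xi$ is radial and homogeneous of degree $1-n$, and hence divergence free. Its divergence equals $\Delta_n\Gamma_\xi\,\partial_\xi\Gamma_\xi$. Therefore $\Delta_n\Gamma_\xi=0$.
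\end{proof}

\section{Attraction across hyperplanes}

For a unit vector $e$ and $t\in\R$ let $H=H_{e,t}=\{x\cdot e=t\}$ and $H^+=\{x\cdot e>t\}$. Let $\sigma$ be the reflection in $H$, and put
\[
\Phi_e(p)=-T(p)e\cdot e=\tfrac1n|p|^n-|p|^{n-2}(p\cdot e)^2 .
\]
If $p=p'+\zeta e$ with $p'\perp e$, then $\partial_\zeta\Phi_e=-\zeta|p|^{n-4}(|p|^2+(n-2)\zeta^2)$. Thus
\begin{equation}\label{mono}
\Phi_e(p'+\zeta e)\text{ is a decreasing function of }|\zeta| .
\end{equation}

In this section $u\in C^{1,\alpha}_{\rm loc}(B_{5R})$ is superharmonic and nonconstant, $G$ is the set in Lemma \ref{good}, and $|t|\le R/4$. Define the averaged force across $H$ by
\[
\cF_u(H)=\frac1{|G|}\int_G\int_{H\cap B_s}\Phi_e(\nabla u)\,dS\,ds .
\]

We now construct the comparison functions. Let $D=B_{3R}(te)$ and $D^+=D\cap H^+$, so that $B_{11R/4}\subset D\subset B_{4R}$. Put
\[
u^\flat=\min\Big\{u,\ m_u(4R)+N\ln\frac{3R}{|x-te|}\Big\},
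\]
with $N$ so large that $u^\flat=u$ on $B_{5R/2}$. The function $u^\flat$ is Lipschitz and superharmonic in $D$. It is at least $m_u(4R)$, with equality on $\partial D$.

For $0\le g\in C_c^\infty(B_R\cap H^+)$, let $w_g$ be the solution of
\[
-\Delta_nw_g=g\ \text{ in }D^+,\qquad w_g=u^\flat\ \text{ on }\partial D^+ .
\]
Call $g$ \emph{admissible} if $w_g\le\min\{u,u\circ\sigma\}$ on $\operatorname{supp}g$. In particular $g=0$ is admissible.

\begin{prop}[Attraction inequality]\label{attr}
If $g$ is admissible, then $w_g\le\min\{u,u\circ\sigma\}$ in $D^+$ and
\begin{equation}\label{attrineq}
\cF_u(H)\ge-\int g\,\partial_ew_g\,dx-C(n)\frac{\omega_u(R)^n}{R}.
\end{equation}
Moreover $\partial_ew_0\le0$ in $D^+$.
\end{prop}
\begin{proof}
Write $w=w_g$. The function $\tilde u=\min\{u^\flat,u^\flat\circ\sigma\}$ is superharmonic in $D$. It equals $w$ on $\partial D^+$, and it equals $\min\{u,u\circ\sigma\}$ on $B_R$. Comparison in $D^+\setminus\operatorname{supp}g$ gives $w\le\tilde u$ in $D^+$. Also $w\ge m_u(4R)$.

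Extend $w$ to $D$ by even reflection. It is continuous, superharmonic off $H$, at most $\tilde u$, and equal to $\tilde u$ on $H$. By the pasting lemma it is superharmonic in $D$. So Lemma \ref{good}(ii) applies to $w$.

By (P2), $w|_{D^+}$ is $C^1$ up to $H\cap B_{5R/2}$. On this set $w=u=u\circ\sigma$. The inequalities $w\le u$ and $w\le u\circ\sigma$ in $D^+$ give
\[
\partial_ew\le-|\partial_eu|\quad\text{on }H\cap B_{5R/2},
\]
where $\partial_ew$ is taken from the side $H^+$. The tangential derivatives of $u$ and $w$ agree. So \eqref{mono} yields
\begin{equation}\label{key}
\Phi_e(\nabla u)\ge\Phi_e(\nabla w)\quad\text{on }H\cap B_{5R/2}.
\end{equation}
Apply the divergence theorem to the continuous field $T(\nabla w)e$ on $B_s\cap H^+$, with $s\in G$. By \eqref{stress},
\[
\int_{H\cap B_s}\Phi_e(\nabla w)=-\int g\,\partial_ew-\int_{\partial B_s\cap H^+}T(\nabla w)e\cdot\nu .
\]
Average over $s\in G$, and use \eqref{key} and Lemma \ref{good}(ii). This proves \eqref{attrineq}.

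Finally, let $t<t'<t+3R$, and let $\sigma'$ be the reflection in $H_{e,t'}$. In the cap $D\cap\{x\cdot e>t'\}$, the function $w_0$ is harmonic and $w_0\circ\sigma'$ is superharmonic. They agree on the flat boundary. On the spherical boundary, $w_0=m_u(4R)\le w_0\circ\sigma'$. So $w_0\le w_0\circ\sigma'$ in the cap, and $\partial_ew_0\le0$ on $H_{e,t'}\cap D$.
\end{proof}

\begin{rem}\label{milgrom}
Let $-\Delta_nu=f$ in $\R^n$, where $f\ge0$ is bounded with compact support and $u\ge-C\ln(2+|x|)$. By \eqref{stress} and Lemma \ref{good}(i), $\cF_u(H)\to-\int_{H^+}f\,\partial_eu$ as $R\to\infty$. Taking $g=0$ in \eqref{attrineq} gives
\[
\int_{H^+}f\,\partial_eu\,dx\le0 .
\]
So two bodies separated by a hyperplane never repel each other across it, whatever their shapes.
\end{rem}

The next identity relates the force to the Pohozaev term.

\begin{lem}\label{avg}
For $u\in W^{1,n}(B_s)$ and $0<d<s$,
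\[
\int_{S^{n-1}}\int_{B_s\cap\{|x\cdot e|<d\}}\Phi_e(\nabla u)\,dx\,de=\frac{2|S^{n-2}|}{n-1}\int_d^s\frac d{r^2}\Big(1-\frac{d^2}{r^2}\Big)^{\frac{n-1}2}\cP_u(r)\,dr .
\]
\end{lem}
\begin{proof}
Fix $x=r\nu$ and write $e=z\nu+\sqrt{1-z^2}\,e'$, with $e'\perp\nu$ a unit vector. Then $de=(1-z^2)^{(n-3)/2}dz\,de'$. Since $T$ is trace free, the mean of $-Te\cdot e$ over $e'$ is $\frac{1-nz^2}{n-1}\,T\nu\cdot\nu$. Also
\[
(1-nz^2)(1-z^2)^{\frac{n-3}2}=\frac d{dz}\Big[z(1-z^2)^{\frac{n-1}2}\Big].
\]
Integrate over $|z|<\min\{1,d/r\}$, and then over $x\in B_s$.
\end{proof}

\section{Behavior at infinity: proof of Theorem \ref{T5}}

Throughout this section $u$ satisfies the hypotheses of Theorem \ref{T5}. We assume, for a contradiction, that $\mu_u(\R^n)=\infty$. Then $\omega_u(r)\to\infty$, by Lemma \ref{good}(iii).

\subsection{The blow-down limit}
Since $\omega_u(R)\le u(0)+\sup_{B_{4R}}u^-$, condition (A) gives $\liminf_{R\to\infty}R^{-1/n}\omega_u(R)=0$. For each $k$ choose $\bar R_k>k$ with
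\[
\bar R_k^{-1/n}\omega_u(\bar R_k)\le k^{-1}k^{-1/n}\omega_u(k).
\]
Let $r_k$ maximize $r^{-1/n}\omega_u(r)$ on $[k,\bar R_k]$, and put
\[
u_k(x)=\frac{u(r_kx)-m_u(r_k)}{\omega_u(r_k)},\qquad R_k=\frac{\bar R_k}{r_k}.
\]
Then $m_{u_k}(1)=0$, $\omega_{u_k}(1)=1$, and
\begin{equation}\label{peak}
\omega_{u_k}(r)\le r^{1/n}\ \ (1\le r\le R_k),\qquad\omega_{u_k}(R_k)^n\le k^{-n}R_k .
\end{equation}
As $\omega_{u_k}(R_k)\ge1$, we have $R_k\to\infty$. Summing the first bound in \eqref{peak} over the radii $4^{-j}|x|\ge1$, $j\ge1$, gives
\begin{equation}\label{lower}
u_k\ge-C(1+|x|)^{1/n}\quad\text{in }\overline{B_{4R_k}} .
\end{equation}
By Lemma \ref{good}(iii) and \eqref{peak}, $\mu_u(B_{r_kr})\le C\omega_u(r_k)^{n-1}r^{1-1/n}$ for $1\le r\le2R_k$. Since $\cP_{u_k}(r)=\omega_u(r_k)^{-n}\cP_u(r_kr)$, hypothesis \eqref{poh} gives, for large $k$,
\begin{equation}\label{small}
\cP_{u_k}(r)\le\varepsilon_kr^{1-1/n}\ \text{ for a.e. }r\in[1,2R_k],\qquad\varepsilon_k=\frac C{\omega_u(r_k)}\to0 .
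\end{equation}
By (P3), a subsequence of $u_k$ converges almost everywhere to an entire superharmonic function $U\ge-C(1+|x|)^{1/n}$. By Lemma \ref{min}, $\omega_U(1)=1$. So $U$ is not constant.

To apply Section 3 we need some smoothness. Fix $k$, and solve the Dirichlet problem in $B_{5R_k}$ with boundary values $u_k$ and with a mollification of $\mu_{u_k}$ as right side. The solutions are superharmonic, belong to $C^{1,\alpha}_{\rm loc}$, and are bounded below by $m_{u_k}(5R_k)$. Since $\mu_{u_k}=-\dv\ba(\nabla u_k)$ with $\ba(\nabla u_k)\in L^{n/(n-1)}_{\rm loc}$, they converge to $u_k$ in $W^{1,n}(B_{5R_k})$ as the mollification parameter tends to $0$. Using Lemma \ref{min}(ii), choose one of them, $v_k$, with
\[
\|v_k-u_k\|_{L^1(B_{5R_k})}+\|T(\nabla v_k)-T(\nabla u_k)\|_{L^1(B_{5R_k})}+\max_{[1,4R_k]}|m_{v_k}-m_{u_k}|\le2^{-k-1}.
\]
Then $v_k\to U$ almost everywhere, $v_k$ satisfies \eqref{lower}, and $\omega_{v_k}(R_k)^n/R_k\to0$. Write $\cF_k$ for $\cF_{v_k}$, formed with $R=R_k$.

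\begin{lem}\label{zero}
Along a subsequence, $\cF_k(H_{e,t})\to0$ for almost every $(e,t)\in S^{n-1}\times\R$.
\end{lem}
\begin{proof}
Fix $d\ge1$. Proposition \ref{attr} with $g=0$ gives $\cF_k(H_{e,t})\ge-o(1)$, uniformly for $|t|\le d$. Lemma \ref{avg} and \eqref{small} give
\[
\int_{S^{n-1}}\int_{-d}^d\cF_k(H_{e,t})\,dt\,de\le C2^{-k}+Cd\,\varepsilon_k\int_d^\infty r^{-1-1/n}\,dr\to0 .
\]
So $\cF_k\to0$ in $L^1(S^{n-1}\times(-d,d))$. Take a diagonal subsequence.
\end{proof}

\subsection{The case of equality}

\begin{prop}\label{refl}
For every hyperplane $H$, the function $\min\{U,U\circ\sigma\}$ is harmonic off $H$.
\end{prop}
\begin{proof}
Put $\tilde U=\min\{U,U\circ\sigma\}$. This function is superharmonic and even about $H$. It depends continuously on $H$ with respect to local convergence in measure. By Lemma \ref{zero} and the compactness of harmonic functions, it is enough to treat $H=H_{e,t}$ with $\cF_k(H)\to0$.

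Let $w_k$ be the function $w_0$ of Section 3 associated with $v_k$, $R_k$ and $H$. By \eqref{lower} and the definition of $u^\flat$, its boundary values are at least $-C(1+|x|)^{1/n}$. On $\overline{H^+}$ we have $\Gamma_{-e}(x-te)\asymp|x-te|^{1/n}$. So comparison with $-C(1+\Gamma_{-e}(x-te))$ gives
\[
-C(1+|x|)^{1/n}\le w_k\le\min\{v_k,v_k\circ\sigma\},
\]
with $C$ independent of $k$. By Harnack's inequality and (P2), a subsequence of $w_k$ converges in $C^1_{\rm loc}(H^+)$ to a harmonic function $W$ with
\[
-C(1+|x|)^{1/n}\le W\le\tilde U,\qquad\partial_eW\le0 .
\]
We show that the open set $V=\{x\in H^+:\tilde U>W\}$ is empty.

\smallskip\noindent{\bf Step 1: $\partial_eW=0$ in $V$.} Otherwise there are a ball $B$ with $\overline B\subset V$ and constants $\kappa>0$ and $c$ such that
\[
\partial_eW\le-2\kappa,\qquad W\le c-2\kappa,\qquad\tilde U>c\qquad\text{on }\overline B .
\]
By Lemma \ref{min}(ii), $\min\{v_k,v_k\circ\sigma\}\ge c$ on $\overline B$ for large $k$.

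Fix a nonzero $\chi\in C_c^\infty(B)$ with $0\le\chi\le1$. For $0<\delta\le1$ let $w_k^\delta$ be the function $w_g$ with $g=\delta\chi$. Testing the difference of the equations with $w_k^\delta-w_k$ gives
\[
\int_{D^+}|\nabla(w_k^\delta-w_k)|^n\le C\delta\int_B|w_k^\delta-w_k| .
\]
Let $Q$ be a fixed open half ball based on $H$ and containing $\overline B$. Since $w_k^\delta-w_k$ vanishes on $H$, Poincar\'e's inequality gives
\[
\|w_k^\delta-w_k\|_{L^n(Q)}\le C\delta^{1/(n-1)},
\]
with $C$ independent of $k$. By interior estimates, $w_k^\delta$ and $w_k$ are bounded in $C^{1,\alpha}(\overline B)$, uniformly in $k$ and $\delta$. By interpolation we can therefore fix $\delta$ so that $\|w_k^\delta-W\|_{C^1(\overline B)}\le\kappa$ for all large $k$.

Then $\delta\chi$ is admissible, and $\partial_ew_k^\delta\le-\kappa$ on $B$. Inequality \eqref{attrineq} gives $\cF_k(H)\ge\delta\kappa\int\chi-o(1)$. This contradicts $\cF_k(H)\to0$.

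\smallskip\noindent{\bf Step 2: $\nabla W=0$ in $V$.} Suppose that $y\in V$ and $\nabla W(y)\ne0$. Consider a segment $[y,y+se]$ on which $\nabla W\ne0$. The function $W$ is analytic in a connected neighborhood of this segment, and $\partial_eW=0$ near $y$. So $\partial_eW=0$ in that neighborhood, and $\nabla W$ is constant along the segment. By continuity,
\[
\nabla W(y+se)=\nabla W(y),\qquad W(y+se)=W(y)\qquad\text{for all }s>0 .
\]
But the lower bound for $W$ and the gradient estimate in $B_{s/2}(y+se)$ give $|\nabla W(y+se)|\le Cs^{1/n-1}\to0$. This is a contradiction.

\smallskip\noindent{\bf Step 3: $V$ is empty.} If $V=H^+$, then $W$ is constant, so $U$ is bounded below on $\R^n$. By Lemma \ref{min}(i), $U$ is then constant, which is false.

Suppose that $V$ is nonempty and $V\ne H^+$. Then there are a ball $B\subset V$ with $\overline B\subset H^+$ and a point $z\in\partial B\setminus V$. By Step 2, $W$ equals a constant $c$ on $\overline B$, and $\nabla W(z)=0$. Also $\tilde U(z)=c$. Hence
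\[
\tilde U\ge W\ge c-\eta(\rho)\rho\ \text{ in }B_{4\rho}(z),\qquad\text{with }\eta(\rho)\to0\text{ as }\rho\to0 .
\]
Since $\tilde U>c$ in $B$, comparison with a radial logarithm in an annulus gives $\tilde U-c\ge\kappa\operatorname{dist}(\cdot,\partial B)$ in $B$, for some $\kappa>0$. Thus the function $\tilde U-c+\eta(\rho)\rho$ is nonnegative and superharmonic in $B_{4\rho}(z)$. It is at least a fixed multiple of $\rho$ on a fixed proportion of $B_\rho(z)$, and its value at $z$ is $\eta(\rho)\rho$. For small $\rho$ this contradicts the weak Harnack inequality.

Therefore $\tilde U=W$ in $H^+$.
\end{proof}

\begin{prop}\label{point}
There is a point $x_0$ such that $U$ is harmonic in $\R^n\setminus\{x_0\}$. Moreover $\cP_U(r)$ equals a positive constant for $r>|x_0|$.
\end{prop}
\begin{proof}
{\bf Step 1: there is at most one singular point.} Let $y_1\ne y_2$. Choose $\rho>0$ so small that, whenever $z_i\in B_\rho(y_i)$ for $i=1,2$, the perpendicular bisector of $z_1$ and $z_2$ misses both balls $B_{4\rho}(y_i)$.

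By Proposition \ref{refl}, the function $w=\min\{U,U\circ\sigma\}$ associated with this bisector is harmonic in both larger balls. There it satisfies $-C\le w\le U$, with $C$ independent of $z_1,z_2$. Also
\[
w(z_1)=w(z_2)=\min\{U(z_1),U(z_2)\}.
\]
Let $S_i$ be the supremum of all harmonic functions $w$ on $B_{4\rho}(y_i)$ with $-C\le w\le U$. We have shown that, for each pair $(z_1,z_2)$, either $U(z_1)=S_1(z_1)$ or $U(z_2)=S_2(z_2)$. So for at least one $i$, $U=S_i$ on all of $B_\rho(y_i)$.

By Harnack's inequality, the family defining $S_i$ is uniformly bounded and equicontinuous on $B_\rho(y_i)$. Hence $S_i$ is continuous and subharmonic there, and $U$ is harmonic near $y_i$. Thus $U$ is harmonic off a single point $x_0$. By (P2) it is not harmonic on all of $\R^n$.

\smallskip\noindent{\bf Step 2: $\omega_U$ is bounded.} We know that $\omega_U(r)\le Cr^{1/n}$ for $r\ge1$. Suppose that $\omega_U(r)\to\infty$. Let $\rho_j$ maximize $r^{-2/3}\omega_U(r)$ on $[j,\infty)$. As in \eqref{lower}, the functions
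\[
\frac{U(\rho_jx)-m_U(\rho_j)}{\omega_U(\rho_j)}
\]
are bounded below by $-C(1+|x|)^{2/3}$. Their total masses are $\mu_U(\{x_0\})\,\omega_U(\rho_j)^{1-n}\to0$. By (P3) and Lemma \ref{min}, a subsequence converges to a nonconstant entire harmonic function with the same lower bound. This contradicts (P2).

Now apply Harnack's inequality and the gradient estimate to $U-m_U(4r)$ in $B_{4r}\setminus\overline{B_{r/2}}$. We obtain $|\nabla U|\le C/|x|$ for large $|x|$.

\smallskip\noindent{\bf Step 3: the Pohozaev term.} The fields $T(\nabla U)x_0$ and $T(\nabla U)(x-x_0)$ are divergence free off $x_0$. So their fluxes through $\partial B_r$ do not depend on $r>|x_0|$. The first flux is $O(1/r)$ by Step 2, and hence it is zero. The second can be computed on small spheres about $x_0$. By (P4) it equals $\frac{n-1}n|S^{n-1}|b^n>0$. The sum of the two fluxes is $\cP_U(r)$.
\end{proof}

\subsection{Conclusion}
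Fix $R>2(1+|x_0|)$ and put $E=B_{4R}\setminus\overline{B_{R/2}}$. Let $G_k\subset(R,2R)$ be the set given by Lemma \ref{good} for $u_k$. By that lemma and \eqref{peak}, there is $L>\sup_EU$ such that $u_k<L$ on $\partial B_s$ for all $s\in G_k$ and all large $k$.

The superharmonic functions $z_k=\min\{u_k,L\}$ are uniformly bounded in $E$. So they are bounded in $W^{1,n}_{\rm loc}(E)$. They converge almost everywhere in $E$ to the harmonic function $U$, and (P3) gives $\mu_{z_k}\rightharpoonup0$ in $E$. For $0\le\eta\in C_c^\infty(E)$, testing with $\eta(z_k-U)$ gives
\[
c\int\eta|\nabla(z_k-U)|^n\le\int\eta(z_k-U)\,d\mu_{z_k}-\int(z_k-U)\big(\ba(\nabla z_k)-\ba(\nabla U)\big)\cdot\nabla\eta\to0 .
\]
On the spheres $\partial B_s$ with $s\in G_k$ we have $\nabla z_k=\nabla u_k$. Therefore
\[
\frac1{|G_k|}\int_{G_k}\cP_{u_k}(s)\,ds\to\cP_U(R)>0 .
\]
This contradicts \eqref{small}, and Theorem \ref{T5} is proved.\qed

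\section{Proof of Theorems \ref{T1} and \ref{T2}}

Let $u$ be as in Theorem \ref{T2}. If $\Omega=\R^n_+$, extend $u$ to $\R^n$ by even reflection. Since $K,h\ge0$, in both cases we obtain a continuous entire superharmonic function. Its mass $\mu_u(B_r)$ is $M(r)$ in the whole space and $2M(r)$ in the half space.

\begin{lem}\label{pohlem}
The function $u$ satisfies \eqref{poh}.
\end{lem}
\begin{proof}
Fix $r_0>R_0$, and let $E_r=B_r\setminus\overline{B_{r_0}}$ for $r>r_0$. Apply the divergence theorem to $T(\nabla u)x$ in $\Omega\cap E_r$. On $\partial\Omega$ we have $x\cdot\nu=0$. So \eqref{stress} and the boundary condition show that $\cP_u(r)-\cP_u(r_0)$ equals
\[
-\int_{\Omega\cap E_r}K\,x\cdot\nabla e^u\,dx-\frac n{n-1}\int_{\partial\Omega\cap E_r}h\,x\cdot\nabla e^{\frac{n-1}nu}\,dS,
\]
multiplied by $2$ in the half space.

Let $k\ge0$ be such that $s^{-\Lambda}k(s)$ is nonincreasing, let $\varphi\ge0$ be $C^1$, and let $j>0$. Integrating $s^{-\Lambda}k\,(s^{j+\Lambda}\varphi)'$ by parts gives
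\[
-\int_{r_0}^rk\,s^j\varphi'\,ds\le k(r_0)r_0^j\varphi(r_0)+(j+\Lambda)\int_{r_0}^rk\,s^{j-1}\varphi\,ds .
\]
Use this along each ray from the origin, with $j=n$ for the first integral and $j=n-1$ for the second. We obtain $\cP_u(r)\le C(1+M(r))$.
\end{proof}

\begin{lem}\label{BA}
If {\rm(B)} holds and $K(x)\ge|x|^{-A}$ for large $|x|$, then $\ell(R):=\sup_{B_R}u^-=o(R^{1/n})$.
\end{lem}
\begin{proof}
By the hypotheses, $\int_{B_{4R}}e^u\le R^q$ for some $q>0$ and all large $R$. Since $(u^+)^n\le C\big((\ln R)^n+R^{-q}e^u\big)$, the mean of $(u^+)^n$ over $B_{4R}$ is at most $C(\ln R)^n$.

Let $w$ be harmonic in $B_{4R}$ with boundary values $u$. Then $w\le u$, and the local maximum estimate gives $w\le C_1\ln R$ in $B_{2R}$. Harnack's inequality for $C_1\ln R-w$ gives
\begin{equation}\label{harn}
\ell(R)\le C_0\big(C_1\ln R-w(x)\big)\qquad\text{for all }x\in B_R,
\end{equation}
where $C_0=C_0(n)\ge1$. Fix $\delta\in(0,1)$ with $C_0\delta^{1/n}\le1/2$.

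Test the difference of the equations for $u$ and $w$ with $\min\{u-w,L\}$, where $L>0$. By Poincar\'e's inequality,
\[
|\{u-w\ge L\}|\le CR^nL^{1-n}\mu_u(B_{4R}).
\]
Take $L=C_\delta(1+M(4R))^{1/(n-1)}=o(R^{1/n})$, with $C_\delta$ so large that the right side is less than $|B_{\delta R}|$. Then some $x\in B_{\delta R}$ has $w(x)\ge-\ell(\delta R)-L$. By \eqref{harn},
\[
\frac{\ell(R)}{R^{1/n}}\le\frac12\,\frac{\ell(\delta R)}{(\delta R)^{1/n}}+o(1).
\]
Since $\ell$ is locally bounded, iteration gives the claim.
\end{proof}

\noindent{\bf Proof of Theorem \ref{T2}.} By Lemma \ref{BA}, condition (A) holds in both cases. By Lemma \ref{pohlem} and Theorem \ref{T5}, the mass is finite.\qed

\medskip\noindent{\bf Proof of Theorem \ref{T1}.} By Trudinger's inequality and its trace version, $e^u$ lies in $L^q_{\rm loc}$ on $\overline\Omega$ and on $\partial\Omega$, for every finite $q$. So $u$ is locally bounded, and then $u\in C^1(\overline\Omega)$ by \cite{S1,D,L}. Theorem \ref{T2} with $K=h=1$ shows that $u$ has finite mass. Finite mass solutions are of the form \eqref{bubble}, by \cite{E1} for \eqref{whole} and by \cite[Theorem 1.1]{DGHP} for \eqref{half}.\qed

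\medskip\noindent{\bf Proof of Corollary \ref{C4}.} The right side lies in $L^q_{\rm loc}$ for some $q>1$. So $u$ is continuous, and it is $C^1$ away from $0$. By Theorem \ref{T2} the mass is finite. Finite mass solutions have mass $c_n|B_1|(1+\alpha)^{n-1}$ by \cite[Theorem 1.4]{E2}. They are radial for $-1<\alpha<0$ by \cite[Theorems 1.1 and 1.2]{CEL}.\qed

\appendix
\section{Sharpness of the exponent: proof of Theorem \ref{T3}}

Let $\Gamma=\Gamma_{e_1}$ be the function of Lemma \ref{slit}, and put
\[
N=n(n-1)+1,\qquad\psi(s)=\int_0^s\min\{z,1\}^{\frac N{n-1}}\,dz,\qquad u=-\psi(\Gamma).
\]
Then $u\ge-\Gamma\ge-|x|^{1/n}$. By Lemma \ref{slit}, the function $\Gamma^{n-1}|\nabla\Gamma|$ is homogeneous of degree $0$ and comparable to $\theta^{1/(n-1)}$. Hence
\[
\ba(\nabla u)=-\min\{\Gamma,1\}^N\ba(\nabla\Gamma)=O(\Gamma^n)\qquad\text{where }\Gamma<1 .
\]
So $u\in C^1(\R^n)$, and $\ba(\nabla u)$ vanishes on the ray, which therefore carries no mass. Since $\Gamma$ is harmonic off the ray, $-\Delta_nu=Ke^u$ in $\R^n$ with
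\[
K=Ne^{\psi(\Gamma)}\big(\Gamma^{n-1}|\nabla\Gamma|\big)^n\mathbf 1_{\{0<\Gamma<1\}} .
\]
This weight is bounded.

Let $t\ge1$ and $0<\Gamma(tx)<1$. Then $0<\Gamma(x)<1$. Since $s\psi'(s)\le1$ on $(0,1)$,
\[
\frac{K(tx)}{K(x)}=\exp\big(\psi(t^{1/n}\Gamma(x))-\psi(\Gamma(x))\big)\le t^{1/n}.
\]
In all other cases $K(tx)=0$. So \eqref{W} holds with $\Lambda=1$.

On $\{\Gamma<1\}$ we have $Ke^u\asymp\theta^{n/(n-1)}$. For large $r$, this set meets $\partial B_r$ in a cap of angular radius $\theta_r\asymp r^{-(n-1)/n}$. Thus
\[
M'(r)\asymp r^{n-1}\theta_r^{\,n-1+\frac n{n-1}}\asymp r^{-1/n},\qquad M(R)\asymp R^{1-1/n}.
\]
Replacing $u(x)$ by $u(\varepsilon^nx)$ and $K(x)$ by $\varepsilon^{n^2}K(\varepsilon^nx)$ gives the stated lower bound. Since $u$ is even in $x_n$, its restriction to $\R^n_+$ solves \eqref{weighted} with $h=0$.\qed

\begin{rem}
For $n=2$, both (A) and (B) are already sharp in Corollary \ref{C4}. The function $u(z)=-\ln\big(2\cosh^2(\operatorname{Im}\sqrt z)\big)$ solves $-\Delta u=|z|^{-1}e^u$, and both $\sup_{B_R}u^-$ and $M(R)$ are comparable to $R^{1/2}$.
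\end{rem}

\end{document}
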